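\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,geometry}
\usepackage[round]{natbib}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\cw}{\xrightarrow{\mathrm{d}}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\bf Necessary and Sufficient Conditions for Limit Laws of the Isotonic Regression at the Boundary}
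\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isotonic regression is inconsistent at the end of the support, and a standard remedy is to evaluate it at a nearby point $x_n=cn^{-a}$. This paper gives necessary and sufficient conditions for the resulting estimator to have a limit distribution. They hold for every $a\in(0,1)$, every centering and scaling, and every monotone regression function. The only possible limits are Chernoff's distribution and the slope of the greatest convex minorant of a one-sided Brownian motion with a drift proportional to $t^{(1+a)/(2a)}$. In particular, for $a=1/3$ the error scaled by $n^{1/3}$ has a non-degenerate limit if and only if the regression function has a finite derivative at the boundary. We also describe all limit distributions for arbitrary sequences $x_n$. In that generality a limit may exist although the rescaled regression function does not converge, because two different convex drifts can produce the same distribution of the slope.
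\end{abstract}

\noindent\textbf{JEL classification:} C14, C31.

\section{Introduction}
The causal effect in a sharp regression discontinuity design is the difference of two one-sided limits of a conditional mean; see \cite{hahn}. If the mean is monotone, each limit can be estimated by the isotonic regression $\hat m$. The fitted value at the design point closest to the cutoff is inconsistent, so \cite{bk} evaluate $\hat m$ at a distance $cn^{-a}$ from the cutoff, as \cite{kl} did for a monotone density. Their main theorem gives the limit distribution in three regimes. For $a<1/3$ and $a=1/3$ it assumes that the regression function $m$ is continuously differentiable near the boundary with a positive slope. For $a\in(1/3,1)$ it assumes a H\"older condition of order greater than $(1-a)/(2a)$.

Several other sets of sufficient conditions are known. \cite{zw} treat the regimes $a\le1/3$ for a smooth trend observed with stationary errors. \cite{hk} allow the first non-vanishing derivative at the boundary to have any order, and they obtain Berry--Esseen bounds for i.i.d.\ sub-exponential errors. \cite{bjpsw} study the Grenander estimator at zero under regular variation. At a fixed interior point, the theorem of \cite{wright} has been extended to dependent data by \cite{ah}, to regularly varying functions by \cite{cator}, and to triangular arrays by \cite{msk}. The last paper shows that convergence of the rescaled regression function, together with a growth condition, implies convergence in distribution. It also asks for a characterization of all possible limits. These results do not say for which monotone functions a boundary corrected estimator has a limit distribution, or whether the known list of limits is complete.

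In this paper, we answer both questions. Theorem~\ref{thm:main} covers a class of regular sequences $x_n$ that includes $cn^{-a}$ for all $a\in(0,1)$. It states that $\hat m(x_n)$ has a non-degenerate limit under some normalization exactly when one of two conditions holds. Either $m$ is asymptotically linear in a short window around $x_n$, or the scaled bias $\sqrt{nx_n}(m(x_n)-m(0))$ converges. No smoothness of $m$ is assumed, and the errors need only satisfy a Lindeberg condition. The result plays the role that the theorems of \cite{smirnov} and \cite{chibisov} play for central and intermediate order statistics.

The difficult part is necessity. The limit distribution of an order statistic is an explicit transform of the rescaled distribution function, and the transform can be inverted. Here the limit is the slope at one point of the convex minorant of a Brownian motion with a convex drift, and there is no general formula for its distribution. We show in Theorem~\ref{thm:counter} that this distribution \textit{does not determine the drift}. As a result, for general sequences $x_n$ the convergence of the rescaled regression function is sufficient but not necessary. To prove Theorem~\ref{thm:main}, we compare different sample sizes. This shows that the possible drifts are constrained by a dilation or a translation symmetry, and tail estimates then identify them.

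Section~\ref{sec:boundary} states the results for the isotonic regression, and Section~\ref{sec:rdd} applies them to sharp designs. Section~\ref{sec:conclusion} lists some open questions. The Appendix treats the range $a\ge1$ and proves the main results. The technical lemmas and the counterexample are proved in the Supplementary Material.

\section{Isotonic regression at the boundary}\label{sec:boundary}
\subsection{Estimator}
Consider the model $Y=m(X)+\varepsilon$ with $\E[\varepsilon|X]=0$ and $X\in[0,1]$. The isotonic regression $\hat m$ minimizes $\sum_{i=1}^n(Y_i-\phi(X_i))^2$ over non-decreasing functions $\phi$. Let $X_{(1)}<\dots<X_{(n)}$ be the ordered covariates, with outcomes $Y_{(i)}$ and errors $\varepsilon_{(i)}$. Then
\begin{equation}\label{eq:maxmin}
\hat m(X_{(k)})=\max_{i\le k}\min_{j\ge k}\frac{Y_{(i)}+\dots+Y_{(j)}}{j-i+1},
\end{equation}
which is also the $k$th slope of the greatest convex minorant of the partial sums of the $Y_{(i)}$; see \cite{bbbb}. We use the left-continuous interpolation, so that $\hat m(x)$ is the fitted value at the first design point in $[x,1]$.

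\subsection{Large sample distribution}
\begin{assumption}\label{as:dgp}
The pairs $(Y_i,X_i)$ are i.i.d.\ copies of $(Y,X)$, and (i) the function $\sigma^2(x)=\E[\varepsilon^2|X=x]$ is bounded and tends to $\sigma^2(0)>0$ as $x\downarrow0$; (ii) $\limsup_{x\downarrow0}\E[\varepsilon^2\one\{|\varepsilon|>K\}|X=x]\to0$ as $K\to\infty$; (iii) $X$ has a density $f$ that tends to $f(0)\in(0,\infty)$ as $x\downarrow0$; (iv) $m:[0,1]\to\R$ is non-decreasing, and $m(0)$ is its right limit at zero.
\end{assumption}
Apart from $\sigma^2(0)>0$, which rules out degenerate limits, these conditions follow from those of \cite{bk}. Put
\[
\tau^2=\sigma^2(0)/f(0).
\]
Throughout, $W$ is a two-sided standard Brownian motion, and $D^L_{I}(Z_t)(r)$ is the left derivative at $r$ of the greatest convex minorant of $Z$ on $I$. We call a sequence $x_n\in(0,1)$ \textit{regular with exponent $a$} if
\[
n\log(x_n/x_{n+1})\to a.
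\]
Examples are $cn^{-a}$ and $cn^{-a}(\log n)^p$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:dgp} hold, let $x_n$ be regular with exponent $a\in(0,1)$, and put $\gamma=(1-a)/(2a)$. There exist $b_n\in\R$ and $s_n>0$ such that $(\hat m(x_n)-b_n)/s_n$ has a non-degenerate limit distribution if and only if one of the following two mutually exclusive conditions holds.
\begin{enumerate}
\item[(i)] There is a positive sequence $h_n=o(x_n)$ such that
\[
\sqrt{nh_n}\,\big(m(x_n+th_n)-m(x_n)\big)\to t\qquad\text{for every }t\in\R.
\]
\item[(ii)] The sequence $\sqrt{nx_n}\,(m(x_n)-m(0))$ converges to some $A\in[0,\infty)$.
\end{enumerate}
In case (i),
\[
\sqrt{nh_n}\,\big(\hat m(x_n)-m(x_n)\big)\cw(4\tau^2)^{1/3}\argmax_{t\in\R}\{W_t-t^2\},
\]
and in case (ii),
\[
\sqrt{nx_n}\,\big(\hat m(x_n)-m(0)\big)\cw D^L_{[0,\infty)}\left(\tau W_t+\frac{A}{\gamma+1}t^{\gamma+1}\right)(1).
\]
\end{theorem}

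For example, let $m(x)=x^p$ and $x_n=cn^{-a}$. Then (i) holds if $0<p<\gamma$, and (ii) holds if $p\ge\gamma$, with $A>0$ only for $p=\gamma$. On the other hand, $m(x)=x(2+\sin\log x)$ has a derivative bounded away from zero and infinity, yet it satisfies neither condition for $x_n=cn^{-1/3}$. No normalization of $\hat m(cn^{-1/3})$ has a non-degenerate limit for this function.

With the normalizations of \cite{bk}, we obtain the exact form of their Theorem~2.1.

\begin{corollary}\label{cor:bk}
Let Assumption~\ref{as:dgp} hold, let $x_n=cn^{-a}$ with $c>0$, and put $\gamma=(1-a)/(2a)$.
\begin{enumerate}
\item[(i)] For $a\in(0,1/3)$, the sequence $n^{1/3}(\hat m(x_n)-m(x_n))$ has a non-degenerate limit distribution if and only if there is $B\in(0,\infty)$ such that
\[
n^{1/3}\big(m(x_n+tn^{-1/3})-m(x_n)\big)\to Bt\qquad\text{for every }t\in\R.
\]
The limit is $(4B\tau^2)^{1/3}\argmax_t\{W_t-t^2\}$.
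\item[(ii)] For $a\in(0,1)$, the sequence $n^{(1-a)/2}(\hat m(x_n)-m(0))$ has a non-degenerate limit distribution if and only if $B=\lim_{x\downarrow0}x^{-\gamma}(m(x)-m(0))$ exists and is finite. The limit is
\begin{equation}\label{eq:limit}
D^L_{[0,\infty)}\left(\sqrt{\frac{\sigma^2(0)}{cf(0)}}\,W_t+\frac{Bc^\gamma}{\gamma+1}t^{\gamma+1}\right)(1).
\end{equation}
\end{enumerate}
\end{corollary}

For the cube-root correction $a=1/3$, the condition in (ii) says that $m$ has a finite right derivative at the single point zero. The derivative may vanish, and $m$ may have jumps in every neighborhood of zero. For any $a$, the limit has no drift exactly when $m(x)-m(0)=o(x^\gamma)$.

\begin{remark}
For $a\ge1$ the estimator is inconsistent and its limit depends on the whole error distribution. Proposition~\ref{prop:extreme} in the Appendix gives this limit, including that of $\hat m(X_{(1)})$.
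\end{remark}

\subsection{General boundary corrections}
We now require only that $x_n\to0$ and $nx_n\to\infty$. Set $m=-\infty$ on $(-\infty,0)$ and $m=+\infty$ on $(1,\infty)$. Given $b_n\in\R$ and $s_n>0$, define
\begin{equation}\label{eq:local}
\zeta_n=\frac{\hat m(x_n)-b_n}{s_n},\qquad h_n=\frac{\tau^2}{ns_n^2},\qquad \psi_n(t)=\frac{m(x_n+th_n)-b_n}{s_n}.
\end{equation}
Thus $h_n$ is the width of a window over which the average error has a standard deviation close to $s_n$.

We identify non-decreasing functions $\psi:\R\to[-\infty,\infty]$ that agree almost everywhere, and we write $\psi_n\to\psi$ for convergence at the continuity points of $\psi$. By Helly's theorem, every sequence has a limit point. We call $\psi$ \textit{admissible} if it is finite near zero and is not constant on $\R$. Its \textit{domain} $(t_-,t_+)$ is the interior of the set where it is finite. For $t$ in the domain, put
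\[
D_\psi(t)=D^L_{\R}\big(W_r+\Psi(r)\big)(t),\qquad\Psi(r)=\int_0^r\psi(y)\,\dx y\in(-\infty,\infty].
\]
We use the same notation for translates of admissible functions, with the integral started inside the domain. Then $D_\psi(t)\eqd D_{\psi(t+\cdot)}(0)$.

\begin{theorem}\label{thm:general}
Let Assumption~\ref{as:dgp} hold.
\begin{enumerate}
\item[(i)] Let $x_n\to0$ and $nx_n\to\infty$. Then $\zeta_n\cw\zeta$ with $\zeta$ non-degenerate if and only if every limit point $\psi$ of $(\psi_n)$ is admissible and satisfies $D_\psi(0)\eqd\zeta$.
\item[(ii)] Fix the distribution of $(X,\varepsilon)$, $c>0$, and $a\in(0,1/3)$. For every admissible $\psi$ there are a non-decreasing $m$ with $m'(0)=1$, a sequence $x_n\sim cn^{-a}$, and constants $b_n$ such that $n^{1/3}(\hat m(x_n)-b_n)\cw D_\psi(0)$.
\end{enumerate}
\end{theorem}

Hence the possible non-degenerate limits are exactly the variables $D_\psi(0)$ with $\psi$ admissible. The sufficiency in (i) is a boundary version of the limit theorem of \cite{msk}, without their growth condition. Part (ii) shows that regularity in Theorem~\ref{thm:main} cannot be weakened to $x_n\sim cn^{-a}$. Order statistics with irregular ranks behave similarly; see \cite{bdh}.

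In both cases of Theorem~\ref{thm:main} the sequence $\psi_n$ has only one limit point. It is natural to conjecture that this is so whenever $\zeta_n$ has a non-degenerate limit. The conjecture is false.

\begin{theorem}\label{thm:counter}
There are two different admissible functions $\psi^{(1)},\psi^{(2)}:\R\to[-1,1]$ with $D_{\psi^{(1)}}(0)\eqd D_{\psi^{(2)}}(0)$. Consequently, in the setting of Theorem~\ref{thm:general} (ii) there are $m$, $x_n\sim cn^{-a}$, and $b_n$ such that $n^{1/3}(\hat m(x_n)-b_n)$ has a non-degenerate limit distribution, while no centering and scaling makes $\psi_n$ converge to an admissible function.
\end{theorem}

\section{Isotonic regression discontinuity designs}\label{sec:rdd}
Consider a sharp design with a running variable $X\in[-1,1]$ and the cutoff at zero. Subscripts $+$ and $-$ denote right and left limits at the cutoff. The parameter of interest is $\theta=m_+-m_-$. \cite{bk} estimate it by
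\[
\hat\theta=\hat m_+(cn^{-a})-\hat m_-(-cn^{-a}),
\]
where $\hat m_+$ and $\hat m_-$ are the isotonic regressions fitted on the two sides.

\begin{theorem}\label{thm:rdd}
Let Assumption~\ref{as:dgp} hold on each side of the cutoff, with limits $\sigma^2_\pm$, $f_\pm$, and $m_\pm$. Let $c>0$, $a\in(0,1)$, and $\gamma=(1-a)/(2a)$. If the limits $B_\pm=\lim_{x\downarrow0}x^{-\gamma}|m(\pm x)-m_\pm|$ exist and are finite, then
\[
n^{(1-a)/2}(\hat\theta-\theta)\cw\zeta_++\zeta_-,
\]
where $\zeta_\pm$ are independent and are distributed as in Eq.~\eqref{eq:limit} with parameters $(\sigma_\pm^2,f_\pm,B_\pm)$.
\end{theorem}

For $a=1/3$, only the two one-sided derivatives at the cutoff are needed, and either may be zero.

\section{Conclusion}\label{sec:conclusion}
For regular boundary corrections, we have determined all limit distributions of the isotonic regression and the regression functions that lead to each of them. For general corrections the class of limits is much larger, and the limit need not identify the local shape of the regression function.

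Some questions remain open. Our necessity results concern each side of a discontinuity separately, and we do not know whether oscillations on the two sides can cancel in the distribution of $\hat\theta$. We also do not characterize the functions $\psi$ that are determined by the distribution of $D_\psi(0)$. Finally, errors with infinite variance would need different tail estimates.

\begin{thebibliography}{99}\small
\bibitem[Anevski and H\"ossjer(2006)]{ah} Anevski, D. and H\"ossjer, O. (2006). A general asymptotic scheme for inference under order restrictions. \textit{Annals of Statistics} 34, 1874--1930.
\bibitem[Babii and Kumar(2019)]{bk} Babii, A. and Kumar, R. (2019). Isotonic regression discontinuity designs. arXiv:1908.05752.
\bibitem[Balabdaoui et al.(2011)]{bjpsw} Balabdaoui, F., Jankowski, H., Pavlides, M., Seregin, A., and Wellner, J. (2011). On the Grenander estimator at zero. \textit{Statistica Sinica} 21, 873--899.
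\bibitem[Balkema and de Haan(1978)]{bdh} Balkema, A. A. and de Haan, L. (1978). Limit distributions for order statistics I, II. \textit{Theory of Probability and Its Applications} 23.
\bibitem[Barlow et al.(1972)]{bbbb} Barlow, R. E., Bartholomew, D. J., Bremner, J. M., and Brunk, H. D. (1972). \textit{Statistical Inference under Order Restrictions}. Wiley.
\bibitem[Cator(2011)]{cator} Cator, E. (2011). Adaptivity and optimality of the monotone least-squares estimator. \textit{Bernoulli} 17, 714--735.
\bibitem[Chibisov(1964)]{chibisov} Chibisov, D. M. (1964). On limit distributions for order statistics. \textit{Theory of Probability and Its Applications} 9, 142--148.
\bibitem[Feller(1971)]{feller} Feller, W. (1971). \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.
\bibitem[Hahn et al.(2001)]{hahn} Hahn, J., Todd, P., and van der Klaauw, W. (2001). Identification and estimation of treatment effects with a regression-discontinuity design. \textit{Econometrica} 69, 201--209.
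\bibitem[Han and Kato(2022)]{hk} Han, Q. and Kato, K. (2022). Berry--Esseen bounds for Chernoff-type nonstandard asymptotics in isotonic regression. \textit{Annals of Applied Probability} 32, 1459--1498.
\bibitem[Hartmann et al.(2020)]{hkt} Hartmann, A., Kellay, K., and Tucsnak, M. (2020). From the reachable space of the heat equation to Hilbert spaces of holomorphic functions. \textit{Journal of the European Mathematical Society} 22, 3417--3440.
\bibitem[Hartmann and Orsoni(2021)]{ho} Hartmann, A. and Orsoni, M.-A. (2021). Separation of singularities for the Bergman space and application to control theory. \textit{Journal de Math\'ematiques Pures et Appliqu\'ees} 150, 181--201.
\bibitem[Hotz and Miller(1993)]{hm} Hotz, V. J. and Miller, R. A. (1993). Conditional choice probabilities and the estimation of dynamic models. \textit{Review of Economic Studies} 60, 497--529.
\bibitem[Kulikov and Lopuha\"a(2006)]{kl} Kulikov, V. N. and Lopuha\"a, H. P. (2006). The behavior of the NPMLE of a decreasing density near the boundaries of the support. \textit{Annals of Statistics} 34, 742--768.
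\bibitem[Mallick et al.(2023)]{msk} Mallick, S., Sarkar, S., and Kuchibhotla, A. K. (2023). Generalized asymptotic limit theory and inference for isotonic regression. arXiv:2310.20058.
\bibitem[Peskir(2002)]{peskir} Peskir, G. (2002). On integral equations arising in the first-passage problem for Brownian motion. \textit{Journal of Integral Equations and Applications} 14, 397--423.
\bibitem[Smirnov(1949)]{smirnov} Smirnov, N. V. (1949). Limit distributions for the terms of a variational series. \textit{Trudy Matematicheskogo Instituta imeni V. A. Steklova} 25, 3--60.
\bibitem[Soloff et al.(2019)]{sgp} Soloff, J. A., Guntuboyina, A., and Pitman, J. (2019). Distribution-free properties of isotonic regression. \textit{Electronic Journal of Statistics} 13, 3243--3253.
\bibitem[Wright(1981)]{wright} Wright, F. T. (1981). The asymptotic behavior of monotone regression estimates. \textit{Annals of Statistics} 9, 443--448.
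\bibitem[Zhao and Woodroofe(2012)]{zw} Zhao, O. and Woodroofe, M. (2012). Estimating a monotone trend. \textit{Statistica Sinica} 22, 359--378.
\end{thebibliography}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesection}{A.\arabic{section}}
\begin{center}{\LARGE\textbf{APPENDIX A}}\end{center}

\section{The extreme design points}
The range $a\ge1$ is elementary, and we include it to complete the picture. The variables $\xi_k$ below are the slopes of the convex minorant of a random walk; see \cite{sgp} for their distribution over a finite horizon.

\begin{proposition}\label{prop:extreme}
Let Assumption~\ref{as:dgp} hold, and suppose that the distribution of $\varepsilon$ given $X=x$ converges weakly as $x\downarrow0$. Let $e_1,e_2,\dots$ be i.i.d.\ draws from the limit, and put
\[
\xi_k=\max_{i\le k}\inf_{j\ge k}\frac{e_i+\dots+e_j}{j-i+1}.
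\]
If $nx_n\to\lambda\in[0,\infty)$, then $\hat m(x_n)-m(0)\cw\xi_{1+N}$, where $N$ is Poisson with mean $\lambda f(0)$ and is independent of $(e_i)$. In particular, $\hat m(X_{(1)})-m(0)\cw\xi_1$.
\end{proposition}
\begin{proof}
We have $\hat m(x_n)=\hat m(X_{(k_n)})$ with $k_n=1+\#\{i:X_i<x_n\}\cw1+N$. Since $k_n$ is a function of the design, it suffices to prove that $\hat m(X_{(k)})-m(0)\cw\xi_k$ for fixed $k$, conditionally on almost every design.

Let $\xi_{n,k}^L$ and $\xi_k^L$ be these two variables with the minimum restricted to $j\le L$; see Eq.~\eqref{eq:maxmin}. Since $X_{(L)}\to0$, we have $\xi^L_{n,k}\cw\xi^L_k$. Let $L\ge2k$ and $\delta>0$. By Kolmogorov's inequality on dyadic blocks, with probability at least $1-C/(L\delta^2)$ all averages of $\varepsilon_{(i)},\dots,\varepsilon_{(j)}$ with $i\le k$ and $j>L$ exceed $-\delta$. Since $m\ge m(0)$, on this event
\[
\min\{\xi_{n,k}^L,-\delta\}\le\hat m(X_{(k)})-m(0)\le\xi^L_{n,k}.
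\]
The $e_i$ are centered by uniform integrability, so $\xi_k^L\downarrow\xi_k\le0$ a.s. Let $n\to\infty$, then $L\to\infty$, and then $\delta\to0$.
\end{proof}

\section{Proofs of main results}
We repeatedly use the convergence of types theorem; see \cite{feller}, Section VIII.2. It states that if $\zeta_n\cw\zeta$ and $\beta_n+\alpha_n\zeta_n\cw\zeta'$, with $\alpha_n>0$ and both limits non-degenerate, then $\alpha_n\to\alpha\in(0,\infty)$, $\beta_n\to\beta\in\R$, and $\zeta'\eqd\beta+\alpha\zeta$.

Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. Since $e^{y^2/2}\bar\Phi(y)$ decreases, for $p,q\in[0,\infty]$ we have
\begin{equation}\label{eq:mills}
\bar\Phi(\sqrt p)\le2\bar\Phi(\sqrt q)\quad\Longrightarrow\quad q\le p+2\log2.
\end{equation}
We also put
\[
J_\psi(t,u)=\int_t^\infty(u-\psi(r))_+^2\,\dx r.
\]
The proof of Theorem~\ref{thm:main} uses Theorem~\ref{thm:general} (i), which is proved afterwards and independently.

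\begin{proof}[Proof of Theorem~\ref{thm:main}]
By regularity, $x_n\to0$, $nx_n\to\infty$, and $x_n-x_{n+1}=O(x_n/n)$. We may assume that $x_n$ is strictly decreasing. Moreover, $\log(x_\nu/x_n)=-(a+o(1))\log(\nu/n)$ as $n,\nu\to\infty$. Hence, for $\lambda\in(0,\infty)$,
\begin{equation}\label{eq:regular}
\frac{x_\nu}{x_n}\to\lambda\quad\Longrightarrow\quad\frac\nu n\to\lambda^{-1/a}\quad\text{and}\quad\sqrt{\frac{\nu x_\nu}{nx_n}}\to\lambda^{-\gamma}.
\end{equation}
Define $\phi_n(t)=\sqrt{nx_n}\,(m(tx_n)-m(0))/\tau$. For $b_n=m(0)$ and $s_n=\tau/\sqrt{nx_n}$, the function in Eq.~\eqref{eq:local} is $\phi_n(1+\cdot)$. Placing $tx_n$ between two consecutive terms of the sequence and using monotonicity and Eq.~\eqref{eq:regular}, we obtain for $t>0$
\begin{equation}\label{eq:sandwich}
t^\gamma\liminf_n\phi_n(1)\le\liminf_n\phi_n(t)\le\limsup_n\phi_n(t)\le t^\gamma\limsup_n\phi_n(1).
\end{equation}

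\paragraph{Sufficiency.} Under (i), take $b_n=m(x_n)$ and $s_n=\tau/\sqrt{nh_n}$. Then $\psi_n(t)\to t/\tau$, and Lemma~\ref{lem:weak} applies. The stated form of the limit follows from the standard identity
\[
D_\psi(0)\eqd(4B)^{1/3}\argmax_t\{W_t-t^2\}\qquad\text{for }\psi(t)=Bt,
\]
which is a consequence of switching and Brownian scaling. Under (ii), Eq.~\eqref{eq:sandwich} gives $\phi_n(t)\to At^\gamma/\tau$ for $t>0$, while $\phi_n(t)=-\infty$ for $t<0$. Lemma~\ref{lem:weak} applies again. By Eq.~\eqref{eq:domain} the two limits have left tails of different orders. They are therefore not of the same type, so (i) and (ii) exclude each other.

\paragraph{Necessity.} Let $\zeta_n\cw\zeta$ with $\zeta$ non-degenerate, and let $h_n$ and $\psi_n$ be as in Eq.~\eqref{eq:local}. By Theorem~\ref{thm:general} (i), every limit point $\psi$ of $(\psi_n)$ is admissible and $D_\psi(0)\eqd\zeta$. By Eq.~\eqref{eq:domain}, all limit points have the same domain $(t_-,t_+)$. By Lemma~\ref{lem:weak} along subsequences, $h_n\to0$ and $nh_n\to\infty$. Put $\rho_n=x_n/h_n$.

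\paragraph{Case 1: $\rho_n$ is unbounded.} We show that (i) holds. Fix $t\in(t_-,t_+)$. When $x_n+th_n>0$, let $\nu=\nu(n)$ be the least index with $x_\nu\le x_n+th_n$. Consider a subsequence along which $\rho_n\to\infty$ and $\psi_n\to\psi$. Then $x_\nu/x_n\to1$ and $\nu/n\to1$, and
\[
x_\nu=x_n+th_n+O(1/n)=x_n+(t+o(1))h_n.
\]
Apply Lemma~\ref{lem:weak} to the sample of size $\nu$ and the point $x_\nu$, with the centering $b_n$ and the scale $s_n$. The rescaled regression function converges to $\psi(t+\cdot)$, so
\[
\frac{b_\nu-b_n}{s_n}+\frac{s_\nu}{s_n}\zeta_\nu\cw D_\psi(t).
\]
By the convergence of types, there are $\alpha(t)>0$ and $\beta(t)$ such that
\begin{equation}\label{eq:types}
D_\psi(t)\eqd\beta(t)+\alpha(t)\zeta,\qquad h_\nu/h_n\to\alpha(t)^{-2}.
\end{equation}
Comparing the tails of the two sides by Eq.~\eqref{eq:domain}, we find that $\alpha(t)^{-2}=1-t/t_-$ if $t_-$ is finite, and that $\alpha(t)^{-2}=1-t/t_+$ if $t_+$ is finite.

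Suppose that $t_-$ is finite, and take $t=t_-/2$. Then $\rho_\nu/\rho_n\to2$ and $\nu h_\nu/(nh_n)\to1/2$ along every subsequence with $\rho_n\to\infty$. Hence there is $K$ such that $\rho_n\ge K$ implies that $\nu(n)>n$ is defined, $\rho_\nu\ge K$, and $\nu h_\nu\le\frac23nh_n$. Iterating the map $n\mapsto\nu(n)$ from an index with $\rho_n\ge K$ contradicts $nh_n\to\infty$. Thus $t_-=-\infty$.

Since $\psi_n=-\infty$ on $(-\infty,-\rho_n)$, it follows that $\rho_n\to\infty$ along the whole sequence. Suppose now that $t_+$ is finite, and take $t=-t_+$. Then $h_\nu/h_n\to2$, and iteration contradicts $h_n\to0$. So the domain is $\R$.

By Eq.~\eqref{eq:types} and Lemma~\ref{lem:rigid}, every limit point has the form $\psi(t)=B_0+B_1t$ with $B_1>0$. Then $\zeta\eqd B_0+(4B_1)^{1/3}\argmax_t\{W_t-t^2\}$, which determines $B_0$ and $B_1$. Therefore $\psi_n(t)\to B_0+B_1t$ for all $t$, and
\[
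\sqrt{nh_n}\,\big(m(x_n+th_n)-m(x_n)\big)\to\tau B_1t.
\]
Multiplying $h_n$ by $(\tau B_1)^{-2/3}$ gives (i).

\paragraph{Case 2: $\rho_n$ is bounded.} We show that (ii) holds. For fixed $t\in(t_-,0)$, the sequence $\psi_n(0)-\psi_n(t)$ is bounded. Since $x_n=O(h_n)$, there are $\delta\in(0,1)$ and $C$ such that for large $n$
\[
m(x_n)-m((1-\delta)x_n)\le C/\sqrt{nx_n}.
\]
Choose $q>1$ with $q^{-a}>1-\delta$, and put $n_0=n$ and $n_{j+1}=\lceil qn_j\rceil$. For large $n$ and all $j$, we have $x_{n_{j+1}}\ge(1-\delta)x_{n_j}$ and $n_{j+1}x_{n_{j+1}}\ge q^{(1-a)/2}n_jx_{n_j}$. Summing the increments $m(x_{n_j})-m(x_{n_{j+1}})$ shows that $\phi_n(1)$ is bounded.

Let $\Omega$ be the set of limit points of $(\phi_n)$. By Eq.~\eqref{eq:sandwich}, each $\phi\in\Omega$ has domain $(0,\infty)$, and it is non-negative there. By Eq.~\eqref{eq:regular}, applied to indices with $x_\nu/x_n\to1/\lambda$, the set $\Omega$ is invariant under the dilations
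\[
\phi\mapsto\phi^\lambda=\lambda^\gamma\phi(\cdot/\lambda),\qquad\lambda>0.
\]
Write $\sqrt{nx_n}(\hat m(x_n)-m(0))/\tau=\beta_n+\alpha_n\zeta_n$. Along a subsequence with $\phi_n\to\phi$, the left side tends in distribution to $D_\phi(1)$, so $\alpha_n$ and $\beta_n$ converge. In particular, $(\beta_n)$ is bounded. By Eq.~\eqref{eq:domain}, the limit $\alpha$ of $\alpha_n$ satisfies $\alpha^2=\lim_{u\to\infty}-2u^{-2}\log\Pr(\zeta<-u)$, so it does not depend on $\phi$. Thus
\[
D_\phi(1)\eqd\beta_\phi+\alpha\zeta\quad\text{for all }\phi\in\Omega,\qquad\sup_{\phi\in\Omega}|\beta_\phi|<\infty.
\]

Fix $\phi\in\Omega$, $u\in\R$, and $\epsilon>0$. Note that $J_{\phi^\lambda}(t,\lambda^\gamma u)=\lambda^{2\gamma+1}J_\phi(t/\lambda,u)$. Lemma~\ref{lem:tail}, applied to $\phi^\lambda$ with $t=1$, $\delta=1/2$, and $\eta=2$, gives for all large $\lambda$
\[
\bar\Phi\left(\sqrt{\lambda^{2\gamma+1}J_\phi(0,u+\epsilon)}\right)\le\Pr(\alpha\zeta>\lambda^\gamma u)\le2\bar\Phi\left(\sqrt{\lambda^{2\gamma+1}J_\phi(\epsilon,u-\epsilon)}\right).
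\]
The middle term does not depend on $\phi$. Use the lower bound for $\phi$ and the upper bound for another element $\tilde\phi\in\Omega$. By Eq.~\eqref{eq:mills} with $\lambda\to\infty$, and after renaming $u$,
\[
J_{\tilde\phi}(\epsilon,u-2\epsilon)\le J_\phi(0,u)\qquad\text{for all }u\in\R\text{ and }\epsilon>0.
\]
By monotone convergence and symmetry, $J_{\tilde\phi}(0,\cdot)=J_\phi(0,\cdot)$.

This function determines $\phi$. Indeed, it is finite for $u<\sup\phi$ and infinite for $u>\sup\phi$, and for $u\ge0$
\[
J_\phi(0,u)=2\int_0^u(u-v)\,\mathrm{Leb}\{t>0:\phi(t)\le v\}\,\dx v.
\]
Differentiating twice recovers the generalized inverse of $\phi$. Hence $\Omega$ has a single element. Being invariant under dilations, this element equals $At^\gamma/\tau$ on $(0,\infty)$ for some $A\ge0$. Therefore $\tau\phi_n(1)\to A$, which is (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bk}]
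In (i), we have $h_n=\tau^2n^{-1/3}=o(x_n)$ and $\psi_n(0)=0$. Necessity follows from Case 1 above, and sufficiency from Lemma~\ref{lem:weak}.

In (ii), the ratio $x_n/h_n$ is constant. By Case 2 and the sufficiency part of Theorem~\ref{thm:main}, a non-degenerate limit exists if and only if
\[
\sqrt{nx_n}\,(m(x_n)-m(0))=c^{\gamma+1/2}x_n^{-\gamma}(m(x_n)-m(0))
\]
has a finite limit. Since $m$ is monotone and $x_{n+1}/x_n\to1$, this is equivalent to the existence of a finite $B$, and then $A=c^{\gamma+1/2}B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Sufficiency follows from Lemma~\ref{lem:weak} along subsequences, and the limit is non-degenerate by Lemma~\ref{lem:tail}. For necessity we use a bandwidth that balances the noise and the increment of $m$, in the spirit of \cite{cator}:
\[
h_n^*=\sup\big\{h>0:\sqrt{nh}\,\big(m(x_n+h)-m(x_n-h)\big)\le\tau\big\}\in(0,x_n].
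\]
Let $\psi_n^*$ correspond to $b_n^*=m(x_n)$ and $s_n^*=\tau/\sqrt{nh_n^*}$. Then $\psi_n^*(0)=0$. The difference $\psi_n^*(t)-\psi_n^*(-t)$ is at most $t^{-1/2}$ for $t\in(0,1)$ and exceeds $t^{-1/2}$ for $t>1$. So every limit point of $(\psi_n^*)$ is admissible.

Let $\psi_n\to\psi$ along a subsequence, and pass to a further one with $\psi_n^*\to\psi^*$. By Lemma~\ref{lem:weak} and the convergence of types, $s_n^*/s_n\to\alpha\in(0,\infty)$ and $(b_n^*-b_n)/s_n\to\beta\in\R$. Hence $\psi(t)=\beta+\alpha\psi^*(\alpha^2t)$ is admissible, and Lemma~\ref{lem:weak} gives $D_\psi(0)\eqd\zeta$.

(ii) Choose an integer $p$ with $p(1/3-a)>2$, and put $y_k=ck^{-pa}$ and $d_k=k^{-p/3}$. Then $kd_k=o(y_k-y_{k+1})$. For large $k$, define
\begin{equation}\label{eq:construction}
m(y_k+\tau^2d_kt)=y_k+d_k\max\{-k,\min\{k,\psi(t)\}\},\qquad|t|\le k.
\end{equation}
These pieces have disjoint domains and disjoint ranges, arranged in the same order. They extend to a non-decreasing function on $[0,1]$ with $m(x)\sim x$ as $x\downarrow0$. For $k^p\le n<(k+1)^p$, take $x_n=b_n=y_k$ and $s_n=n^{-1/3}$. Then $x_n\sim cn^{-a}$ and $\psi_n\to\psi$, so part (i) applies.
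\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The first statement is Proposition~\ref{prop:two}. In Eq.~\eqref{eq:construction}, use $\psi^{(1)}$ for odd $k$ and $\psi^{(2)}$ for even $k$. Then $(\psi_n)$ has exactly these two limit points, and $\zeta_n$ converges by Theorem~\ref{thm:general} (i).

Suppose that another normalization $(b_n',s_n')$ makes the rescaled regression function converge to an admissible limit. By Lemma~\ref{lem:weak} and the convergence of types, $s_n'/s_n$ and $(b_n'-b_n)/s_n$ have finite limits, the first of them positive. Then $\psi_n$ converges, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rdd}]
The proof of Lemma~\ref{lem:weak} gives convergence conditionally on the design along subsequences. It uses the design only through the numbers of observations in intervals near zero. It therefore applies to the observations with $X_i\ge0$, with $f_+$ in place of $f(0)$. It also applies to the pairs $(-Y_i,-X_i)$ with $X_i<0$, where the interpolation rule changes the index $k_n$ by one. As in Corollary~\ref{cor:bk} (ii), the errors $\hat m_+(cn^{-a})-m_+$ and $m_--\hat m_-(-cn^{-a})$, multiplied by $n^{(1-a)/2}$, converge to $\zeta_+$ and $\zeta_-$. They are independent given the design, so they converge jointly to independent limits.
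\end{proof}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{SM.\arabic{equation}}
\renewcommand{\thesection}{SM.\arabic{section}}
\begin{center}{\LARGE\textbf{SUPPLEMENTARY MATERIAL}}\end{center}

\section{Additional technical results}
In this section $\psi$ is admissible with domain $(t_-,t_+)$, and $Z=W+\Psi$. Let $\mathbb B$ be the separable Banach space of continuous functions $w$ on $\R$ with $w(0)=0$ and $w(t)=o(|t|)$ at infinity, with the norm $\sup_t|w(t)|/(1+|t|)$. The first lemma records the usual switching relation.

\begin{lemma}\label{lem:switch}
Let $t\in(t_-,t_+)$ and $\inf\psi<u<\sup\psi$. Almost surely, the function $r\mapsto Z(r)-ur$ has a unique minimizer $U(u)$, this minimizer differs from $t$, and
\begin{equation}\label{eq:switch}
D_\psi(t)\le u\iff U(u)\ge t.
\end{equation}
Moreover, $\inf\psi\le D_\psi(t)\le\sup\psi$, and the reflection $\check\psi(r)=-\psi(-r)$ satisfies $D_{\check\psi}(-t)\eqd-D_\psi(t)$.
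\end{lemma}
\begin{proof}
The function $Z$ is lower semicontinuous, and $Z(r)/r$ tends to $\sup\psi$ as $r\to\infty$ and to $\inf\psi$ as $r\to-\infty$. This gives the existence of a minimizer and the bounds on $D_\psi(t)$.

The infimum of $Z(r)-Z(t)-u(r-t)$ over $r\ge t$ is a.s.\ negative, because $\Psi$ is Lipschitz near $t$. It therefore equals the infimum over $r\ge t+\delta$ for a small rational $\delta>0$. The latter is the sum of $W_{t+\delta}-W_t$ and an independent variable. So the infimum over $r\ge t$ has no atoms, and it a.s.\ differs from the independent infimum over $r\le t$. Applying this at $t$ and at all rational points of the domain shows that the minimizer is unique and differs from $t$.

The same point is the unique minimizer of the convex minorant of $Z(r)-ur$, which gives Eq.~\eqref{eq:switch}. Since $U(u)\ne t$ for all rational $u$ in the range, the minorant is a.s.\ differentiable at $t$. The reflection property follows.
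\end{proof}

\begin{lemma}\label{lem:weak}
Let Assumption~\ref{as:dgp} hold. Suppose that, along some sequence of sample sizes tending to infinity, $x_n\to0$, $nx_n\to\infty$, and $\psi_n\to\psi$ with $\psi$ admissible. Then $h_n\to0$, $nh_n\to\infty$, and $\zeta_n\cw D_\psi(0)$ along this sequence.
\end{lemma}
\begin{proof}
Since $\psi$ is finite near zero, $h_n=O(x_n)$. If $nh_n$ were bounded along a subsequence, we would have $h_n=o(x_n)$ with $s_n$ bounded away from zero. Then $\psi_n(t)-\psi_n(0)\to0$ for all $t$, and $\psi$ would be constant. So $N_n=nh_nf(0)=\sigma^2(0)/s_n^2\to\infty$. It suffices to show that every subsequence has a further one along which $\zeta_n\cw D_\psi(0)$. We may thus assume that $x_n/h_n\to\rho\in(0,\infty]$. Note that $\psi=-\infty$ on $(-\infty,-\rho)$.

\paragraph{Rescaling.} Put $k_n=1+\#\{i:X_i<x_n\}$ and $i(t)=k_n+\lfloor N_nt\rfloor$. Set $X_{(i)}=-\infty$ for $i<1$ and $X_{(i)}=\infty$ for $i>n$. For these indices, let $\varepsilon_{(i)}$ be additional independent $N(0,\sigma^2(0))$ variables. Define
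\[
\tilde\psi_n(t)=\frac{m(X_{(i(t))})-b_n}{s_n},\qquad W_n(t)=\int_0^t\frac{\varepsilon_{(i(r))}}{s_n}\,\dx r,\qquad Z_n(t)=W_n(t)+\int_0^t\tilde\psi_n(r)\,\dx r.
\]
When $k_n\le n$, the function $Z_n$ is the rescaled cumulative sum diagram, and $\zeta_n$ is the right derivative at zero of its convex minorant.

The number of covariates between $x_n$ and $x_n+th_n$ is binomial with mean $N_n(|\max\{t,-\rho\}|+o(1))$. Hence $(X_{(i(t))}-x_n)/h_n\to t$ in probability for $t>-\rho$, and $\Pr(i(t)<1)\to1$ for $t<-\rho$. Along a subsequence, the corresponding statements hold a.s.\ for all rational $t\ne-\rho$. We condition on such a design. Then $\tilde\psi_n\to\psi$, and $X_{(i(K))}\to0$ for every $K>0$.

The errors $\varepsilon_{(i)}$ are now independent and centered, and $W_n$ interpolates the partial sums of $\varepsilon_{(i)}/(\sigma(0)\sqrt{N_n})$. By Assumption~\ref{as:dgp} (i)--(ii) and the invariance principle under Lindeberg's condition, $W_n\cw W$ uniformly on compact sets. Kolmogorov's inequality on dyadic blocks gives
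\[
\Pr\Big(\sup_{|t|\ge K}|W_n(t)|/|t|>\delta\Big)\le C/(K\delta^2),\qquad K\ge1.
\]
So $W_n\cw W$ in $\mathbb B$. By Skorokhod's representation, we may assume that the convergence is almost sure.

\paragraph{Convergence of slopes.} Fix a rational $u\notin\{\inf\psi,\sup\psi\}$. Let $R$ and $L$ be the infima of $Z(t)-ut$ over $t\ge0$ and over $t\le0$, and define $R_n$ and $L_n$ likewise from $Z_n$. Since $Z_n\to Z$ pointwise on $[0,t_+)$, we have $\limsup R_n\le R$. If $u>\sup\psi$, then $R=-\infty$, so $R_n\to R$.

If $u<\sup\psi$, choose $\epsilon>0$ and a continuity point $t_1>0$ with $\psi(t_1)>u+2\epsilon$. Since $\tilde\psi_n(0)$ is bounded, $Z_n(t)-ut\ge\epsilon t-C$ for all $t\ge0$ and large $n$. The minimizers $t_n$ that define $R_n$ are therefore bounded. If $t_n\to t$ along a subsequence, Fatou's lemma gives $\liminf Z_n(t_n)\ge Z(t)$. So $R_n\to R$ again, and in the same way $L_n\to L$.

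By Lemma~\ref{lem:switch}, almost surely $u>D_\psi(0)$ implies $R<L$. Then $R_n<L_n$ eventually, and hence $\zeta_n\le u$. Similarly, $u<D_\psi(0)$ implies that $\zeta_n\ge u$ eventually. Thus $\zeta_n\to D_\psi(0)$ a.s.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $t\in(t_-,t_+)$, $0<\delta<t-t_-$, and $\eta>0$. There is $\kappa\ge0$, depending only on $\delta\eta^2$ and equal to zero when $\delta\eta^2\ge1$, such that for all $u\in\R$
\[
\bar\Phi\left(\sqrt{J_\psi(t-\delta,u+\eta)}+\kappa\right)\le\Pr(D_\psi(t)>u)\le2\bar\Phi\left(\sqrt{J_\psi(t,u)}\right).
\]
The support of $D_\psi(t)$ has endpoints $\inf\psi$ and $\sup\psi$. With $-\log0=\infty$,
\begin{equation}\label{eq:domain}
\lim_{u\to\infty}\frac{-2\log\Pr(D_\psi(t)>u)}{u^2}=t_+-t,\qquad\lim_{u\to\infty}\frac{-2\log\Pr(D_\psi(t)<-u)}{u^2}=t-t_-.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Upper bound.} We may assume that $\inf\psi<u<\sup\psi$ and $J=J_\psi(t,u)>0$, since otherwise there is nothing to prove. Take $\psi$ right-continuous. The function $g=(u-\psi)_+$ is non-increasing and vanishes for large arguments. So $g(r)=\mu((r,\infty))$ for $r>t_-$, where $\mu$ is a positive measure.

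If $D_\psi(t)>u$, then $U(u)<t$. Hence there is $r\in(t_-,t)$ such that $Z(y)-Z(r)\ge u(y-r)$ for all $y\ge r$. To see this, minimize $Z(y)-uy$ over $y\ge r_0$ with $r_0$ sufficiently close to $t_-$. Integrating the inequality against $\mu$ gives
\[
\int_{(r,\infty)}(W_y-W_r)\,\mu(\dx y)\ge J_\psi(r,u).
\]
As a process in $r$, the left side is a continuous version of $\int_r^\infty g\,\dx W$. It has the same distribution as $\tilde W(J_\psi(r,u))$ for a standard Brownian motion $\tilde W$. By time inversion and the reflection principle,
\[
\Pr(D_\psi(t)>u)\le\Pr\Big(\sup_{v\ge J}\tilde W(v)/v\ge1\Big)=\Pr\Big(\sup_{v\le1/J}\tilde W(v)\ge1\Big)=2\bar\Phi(\sqrt J).
\]

\paragraph{Lower bound.} Put $k=(u+\eta-\psi)_+\one_{(t-\delta,\infty)}$. We may assume that $\|k\|_2^2=J_\psi(t-\delta,u+\eta)$ is finite. The function $\psi+k$ is admissible and is at least $u+\eta$ on $(t-\delta,t)$. The upper bound for its reflection gives
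\[
\Pr(D_{\psi+k}(t)>u)\ge p_0=1-2\bar\Phi(\eta\sqrt\delta)>0.
\]
By the Cameron--Martin formula and the Neyman--Pearson lemma, for every measurable set $G$,
\[
\Pr(W\in G)\ge\Phi\Big(\Phi^{-1}\big(\Pr(W+\textstyle\int_0^\cdot k\in G)\big)-\|k\|_2\Big).
\]
This proves the lower bound with $\kappa=\max\{0,-\Phi^{-1}(p_0)\}$. Note that $p_0>1/2$ if $\delta\eta^2\ge1$.

\paragraph{Consequences.} The lower bound is positive when $u+\eta<\sup\psi$, which identifies the upper endpoint of the support. Also, $J_\psi(t,u)/u^2\to t_+-t$ as $u\to\infty$. Using both bounds and letting $\delta\downarrow0$ gives the first limit in Eq.~\eqref{eq:domain}. The other two claims follow by reflection.
\end{proof}

The next lemma shows that only a parabolic drift gives slopes of the same type at all points of the line. Its last step adapts the inversion of choice probabilities in random utility models; see \cite{hm}.

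\begin{lemma}\label{lem:rigid}
Let $\psi$ have domain $\R$, and put $\zeta=D_\psi(0)$. Suppose that for every $t$ there are $\alpha(t)>0$ and $\beta(t)\in\R$ with $D_\psi(t)\eqd\beta(t)+\alpha(t)\zeta$. Then $\psi$ is affine.
\end{lemma}
\begin{proof}
We have $\alpha(0)=1$ and $\beta(0)=0$. Lemma~\ref{lem:tail} with $\delta=\eta=1$ and Eq.~\eqref{eq:mills} give, for all $t,t',v$,
\begin{equation}\label{eq:compare}
J_\psi\big(t,\beta(t)+\alpha(t)v\big)\le J_\psi\big(t'-1,\beta(t')+\alpha(t')v+1\big)+2\log2.
\end{equation}

\paragraph{Step 1: $\alpha\equiv1$.} If $\psi$ is bounded, this holds because the endpoints of the support of $D_\psi(t)$ do not depend on $t$. Otherwise we may assume by reflection that $\sup\psi=\infty$. Then $J(u)=J_\psi(0,u)$ is finite and convex. As $u\to\infty$ with $t$ fixed,
\begin{equation}\label{eq:J}
J(u)/u^2\to\infty,\qquad J_\psi(t,u)=J(u)-tu^2+O(u).
\end{equation}
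If $\alpha(t)>\alpha(t')$, Eqs.~\eqref{eq:compare} and \eqref{eq:J} give $J(\lambda u)\le(1+o(1))J(u)$ for some $\lambda>1$. This contradicts the convexity bound $J(\lambda u)-J(0)\ge\lambda(J(u)-J(0))$.

\paragraph{Step 2: growth of $J$.} For $\inf\psi<u<\sup\psi$, Eq.~\eqref{eq:switch} now reads
\begin{equation}\label{eq:U}
\Pr(U(u)\ge t)=\Pr(\zeta\le u-\beta(t)).
\end{equation}
The left side is not constant in $t$, so neither is $\beta$. A finite endpoint of the support of $\zeta$ would force $\beta\equiv0$. Hence $\psi$ and the support of $\zeta$ are unbounded in both directions. Letting $t\to\infty$ in Eq.~\eqref{eq:U} then shows that $\beta(t)\to\infty$.

Choose $t$ with $\beta(t)\ge2$, and take $t'=0$ in Eq.~\eqref{eq:compare}. By Eq.~\eqref{eq:J}, $J(v+2)-J(v+1)=O(v^2)$. By convexity, $J'(u)=O(u^2)$ and $J(u)=O(u^3)$.

\paragraph{Step 3: $\beta$ is linear.} Put $H(v)=-2\log\Pr(\zeta>v)$. For fixed $t$ and $\delta,\eta\in(0,1)$, Lemma~\ref{lem:tail} and Step 2 give
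\[
J(u)-tu^2+O(u)\le H(u-\beta(t))\le J(u)+(C\eta+\delta-t)u^2+O(u^{3/2}),
\]
where $C$ does not depend on $\delta$ or $\eta$. Thus $H(u-\beta(t))=J(u)-tu^2+o(u^2)$. Subtracting this from the same relation with $t=0$ gives
\[
H(u)-H(u-\beta(t))=tu^2+o(u^2).
\]
For $t\ne0$, the number $\beta(t)$ is therefore non-zero and has the sign of $t$. Summing over an arithmetic progression with step $|\beta(t)|$ and using the monotonicity of $H$, we get $H(u)/u^3\to t/(3\beta(t))$. The left side does not depend on $t$, so $\beta(t)=Bt$ for some $B>0$.

\paragraph{Step 4: $\psi$ is affine.} Fix $r\in\R$. By Eq.~\eqref{eq:U}, $U(Br)-r\eqd U(0)$. Put $\Psi_1=\Psi$ and $\Psi_2(t)=\int_0^t(\psi(r+y)-Br)\,\dx y$. By the stationarity of Brownian increments, the minimizers $U_1$ of $W+\Psi_1$ and $U_2$ of $W+\Psi_2$ have the same distribution.

Let $\Delta=\Psi_1-\Psi_2$. Adding the two optimality inequalities gives $\Delta(U_1)\le\Delta(U_2)$, with strict inequality when $U_1\ne U_2$. The two sides have the same distribution, so $U_1=U_2$ a.s.

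Suppose that $\Delta(r_1)<\Delta(r_2)$ for some $r_1,r_2$, which we may take to be non-zero. Let $w$ vanish outside two short disjoint intervals centered at $r_1$ and $r_2$. On these intervals let it be tent-shaped, with $w(r_j)=-K-(\Psi_1(r_j)+\Psi_2(r_j))/2$. For large $K$, the function $w+\Psi_j$ has the unique minimizer $r_j$. Since $\Psi_j$ grows at least linearly, $U_1\ne U_2$ whenever $W$ is close enough to $w$ in $\mathbb B$. This event has positive probability because $w$ belongs to the Cameron--Martin space, and we have a contradiction.

So $\Delta$ is constant. For the right-continuous version of $\psi$, this means that $\psi(r+y)=\psi(y)+Br$ for all $r$ and $y$.
\end{proof}

\section{Two drifts with the same distribution of the slope}
\begin{proposition}\label{prop:two}
The distribution of $D_\psi(0)$ does not determine $\psi$ among admissible functions with values in $[-1,1]$.
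\end{proposition}

We perturb the sign function, for which $D_\psi(0)$ is uniform on $[-1,1]$. The distribution function extends holomorphically to a square. To first order, the perturbations on the two half-lines contribute Laplace transforms that are holomorphic in two opposite sectors, and these contributions can cancel. The inverse function theorem and the Borsuk--Ulam theorem then make the cancellation exact. The idea of splitting a holomorphic function on a square into two such transforms comes from the control theory of the heat equation; see \cite{hkt} and \cite{ho}.

\begin{proof}
All spaces are complex until Step 5, and powers are taken on the principal branch.

\paragraph{Step 1: function spaces.} Let $L^2_p$ be the space of functions $v$ on $(0,\infty)$ with $(1+t)^pv\in L^2$. For $k\in\{1,3\}$, let $\cX_k^\circ$ consist of the functions whose derivatives of orders $0,\dots,k$ belong to $L^2_{7/2}$. Define the Hilbert spaces
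\[
\cX_k=\cX_k^\circ\oplus\spn\{(1+t)^{-j}\}_{j=0}^4,\qquad\cB=L^2_5\oplus\spn\{(1+t)^{-j-3/2}\}_{j=0}^4.
\]
In both cases the powers with $j\ge5$ belong to the first summand. By Sobolev's inequality, elements of $\cX_1^\circ$ are $O((1+t)^{-7/2})$. Hence multiplication is bounded from $\cX_1\times\cX_1$ to $\cX_1$ and from $\cX_1\times\cB$ to $\cB$. Put $\cX=\{g\in\cX_3:g(0)=0\}$. For $g\in\cX$ we have $g'(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:second}
|g'(0)|+\sup_{t\ge0}(1+t)^3|g''(t)|\le C\|g\|_{\cX}.
\end{equation}

Next, with $H^5$ denoting the Sobolev space, let
\[
\cH=H^5(\R)\oplus\spn\{e^{-\omega^2}(i\omega)^{j+1/2}\}_{j=0}^4.
\]
If $h\in H^5$ vanishes at zero together with four derivatives, Hardy's inequality gives $\omega^{k-5}h^{(k)}\in L^2$ for $k\le5$. By Leibniz's rule, $(i\omega)^{1/2}h$ is then locally in $H^5$. Subtracting Taylor polynomials, we see that multiplication is bounded on $\cH$.

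For $\nu=j+3/2$ and $\operatorname{Re}q\ge0$, the series for the incomplete gamma function gives
\begin{equation}\label{eq:gamma}
\int_0^\infty\frac{e^{-qt}\,\dx t}{(1+t)^{\nu}}=\frac1{\Gamma(\nu)}\int_0^\infty\frac{y^{\nu-1}e^{-y}}{q+y}\,\dx y=\Gamma(1-\nu)e^qq^{j+1/2}+\text{an entire function of }q.
\end{equation}
Take $q=i\omega$, and use the middle expression for large $|\omega|$ and the last one near zero. The Fourier transforms of the five powers in $\cB$ belong to $\cH$ and span it modulo $H^5$. So a function $v\in L^2(0,\infty)$, extended by zero, belongs to $\cB$ if and only if its Fourier transform belongs to $\cH$, and the norms are equivalent. In particular, convolution is bounded on $\cB$.

Let $Q$ be the open square with vertices $0$, $1-i$, $2$, and $1+i$. Its boundary consists of $\Gamma_1=\{\sqrt{2i\omega}:|\omega|\le1\}$ and $\Gamma_2=2-\Gamma_1$. Let $\cY$ be the space of functions $F$ that are continuous on $\bar Q$ and holomorphic in $Q$, and whose two \textit{traces}
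\[
\omega\mapsto F(\sqrt{2i\omega}),\qquad\omega\mapsto F(2-\sqrt{2i\omega})
\]
are restrictions to $[-1,1]$ of elements of $\cH$. The norm is the sum of the two restriction norms. By the maximum principle $\cY$ is complete. Multiplication is bounded on $\cY$, and $F\mapsto F(2-\cdot)$ is an isometry. Let $O$ be the open $1/4$-neighborhood of $Q$. The bounded holomorphic functions on $O$ embed in $\cY$, as one sees by separating even and odd powers at $0$ and $2$. By Montel's theorem the embedding is compact.

Finally, we claim that
\[
\cL v(z)=\int_0^\infty v(t)e^{-z^2t/2}\,\dx t
\]
defines a bounded map from $\cB$ to $\cY$. For the five powers, $\cL v$ is entire by Eq.~\eqref{eq:gamma}. For $v\in L^2_5$, the first trace is the Fourier transform of $v$, and $\cL v$ is holomorphic near $z=2$. On the rest of $\Gamma_2$, the variable $q=z^2/2$ is a smooth function of $\omega$ with $\operatorname{Re}q=2-2\sqrt{|\omega|}$. The derivatives in $q$ of order $k\le5$ are bounded by $\int_0^\infty t^k|v(t)|e^{-t\operatorname{Re}q}\,\dx t$. This is square integrable in $\operatorname{Re}q$, because the Laplace transform is bounded on $L^2(0,\infty)$. The claim follows.

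\paragraph{Step 2: crossing probabilities.} Put $\chi(t,y)=y(2\pi t^3)^{-1/2}e^{-y^2/(2t)}$. We use the following result; see \cite{peskir}. Let $g$ be real and continuously differentiable on $[0,\infty)$ with $g(0)=0$, and let $y>0$. Then the first time at which $W_t\ge y+g(t)$ has a density $p_y$, and
\begin{equation}\label{eq:volterra}
p_y(t)+\int_0^t\chi\big(r,g(t)-g(t-r)\big)\,p_y(t-r)\,\dx r=\chi\big(t,y+g(t)\big).
\end{equation}
The kernel is $O(r^{-1/2})$ on bounded intervals, so the locally integrable solution is unique.

For $g\in\cX$, let $K_g$ be the integral operator in Eq.~\eqref{eq:volterra}. We show that it is a convergent power series in $g$, without constant term, with values in the bounded operators on $\cB$. For $r\le1$, the integrand of $K_gv$ is the right shift by $r$ of
\[
(2\pi r)^{-1/2}d_re^{-rd_r^2/2}v,\qquad d_r=\int_0^1g'(\cdot+\lambda r)\,\dx\lambda.
\]
Here $\|d_r\|_{\cX_1}\le C\|g\|_{\cX}$, and these shifts are uniformly bounded on $\cB$. The part with $r>1$ equals
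\[
\frac1{\sqrt{2\pi}}\sum_{j\ge0}\frac{(-1/2)^j}{j!}\sum_{k=0}^{2j+1}\binom{2j+1}{k}g^k\cdot\Big[\big(r^{-j-3/2}\one_{r>1}\big)*\big((-g)^{2j+1-k}v\big)\Big],
\]
and the functions $r^{-j-3/2}\one_{r>1}$ are bounded in $\cB$ uniformly in $j$. This proves the assertion.

The function $\bar g=(1+t)g/t$ satisfies $\|\bar g\|_{\cX_1}\le C\|g\|_\cX$, and
\[
\chi(t,y+g)=\exp\left(-\frac{(y+g/2)\bar g}{1+t}\right)\left(y+\frac{t\bar g}{1+t}\right)\frac{e^{-y^2/(2t)}}{\sqrt{2\pi t^3}}.
\]
The last fraction, multiplied by $y$ or by $t/(1+t)$, has $\cB$-norm at most $C(y^{-1}+y^{11})$. This follows by direct integration on $(0,1)$ and by a fourth-order Taylor expansion of the exponential on $(1,\infty)$. Consequently, on a small ball in $\cX$, the function $p_y=(I+K_g)^{-1}\chi(\cdot,y+g)$ is holomorphic in $g$ and satisfies $\|p_y\|_\cB\le Cy^{-1}e^{y/2}$. The function
\[
E_g(z,y)=-\int_0^\infty p_y(t)\frac{2\sinh(zg(t))}{z}e^{-z^2t/2}\,\dx t=-2\sum_{k\ge0}\frac{z^{2k}}{(2k+1)!}\cL[g^{2k+1}p_y](z)
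\]
is then holomorphic in $g$ with values in $\cY$, and $\|E_g(\cdot,y)\|_\cY\le Cy^{-1}e^{y/2}$.

Now let $g$ be real and $z\in(0,2)$. Since $g$ is bounded, the passage time is a.s.\ finite, and optional stopping gives $\int p_ye^{z(y+g)-z^2t/2}\,\dx t=1$. By Girsanov's theorem, the probability that $W_t-zt$ ever reaches $y+g(t)$ is $\int p_ye^{-z(y+g)-z^2t/2}\,\dx t$. Subtracting $e^{-2zy}$ times the first identity, we obtain
\begin{equation}\label{eq:cross}
\Pr\Big(\sup_{t\ge0}\{W_t-zt-g(t)\}\ge y\Big)=e^{-2zy}+ze^{-zy}E_g(z,y).
\end{equation}

\paragraph{Step 3: the distribution function.} For small $\ell$, let $G(t)=\ell t$ on $[0,1]$ and $G(t)=\ell+g(t-1)$ on $(1,\infty)$. Put $S(z,x)=\Pr(\sup_{t\ge0}\{W_t-zt-G(t)\}\ge x)$, and let $\varphi=\Phi'$. We condition on the distance $y$ to the boundary at time one. The crossing probability of a Brownian bridge and Eq.~\eqref{eq:cross} give
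\[
1-S(z,x)=\int_0^\infty\varphi(y-x-z-\ell)(1-e^{-2xy})\big(1-e^{-2zy}-ze^{-zy}E_g(z,y)\big)\,\dx y.
\]
It follows that $S(z,x)=e^{-2zx}+ze^{-zx}V(z,x)$, where
\[
V(z,x)=V^0(z,x)+e^{-z\ell-z^2/2}\int_0^\infty\varphi(y-x-\ell)(1-e^{-2xy})E_g(z,y)\,\dx y
\]
and
\begin{align*}
ze^{-zx}V^0(z,x)={}&\Phi(-x-z-\ell)+e^{-2x(z+\ell)}\Phi(z-x+\ell)+e^{-2z(x+\ell)}\Phi(x-z+\ell)\\
&-e^{-2(x+z)\ell}\Phi(\ell-x-z)-e^{-2zx}.
\end{align*}
The right side vanishes when $z=0$ or $\ell=0$. So $V^0$ is entire and vanishes for $\ell=0$. Both $V^0$ and $\partial_xV^0$ are $O(e^{x/4})$ uniformly in $z\in O$. The kernel $\varphi(y-x-\ell)(1-e^{-2xy})$ and its derivative in $x$ are bounded by $Cy(1+x)e^{-(y-x)^2/4}$. Hence $V(\cdot,x)$ and $\partial_xV(\cdot,x)$ are holomorphic in $(\ell,g)$ near zero, with $\cY$-norms at most $C(1+x)e^{x/2}$. Also, $V(z,0)=0$.

Given $\ell$ and $g_1,g_2\in\cX$, define $G_j$, $S_j$, and $V_j$ accordingly, and write $z'=2-z$. By the bounds above,
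\[
\begin{aligned}
\Theta_\ell(g_1,g_2)(z)=\int_0^\infty\Big\{&2e^{-(4-z)x}V_1(z,x)-2e^{-(4-z')x}V_2(z',x)\\
&+e^{-2x}V_1(z,x)\big(z'V_2(z',x)-\partial_xV_2(z',x)\big)\Big\}\,\dx x
\end{aligned}
\]
is a holomorphic function of $(\ell,g_1,g_2)$ near zero, with values in $\cY$.

For real arguments, put $\Psi(t)=t+G_1(t)$ for $t\ge0$ and $\Psi(t)=|t|+G_2(|t|)$ for $t\le0$. Suppose that $\Psi$ is convex. Then $\psi=\Psi'$ is admissible, with $\inf\psi=-1$ and $\sup\psi=1$. By Eq.~\eqref{eq:switch} and the independence of the two halves of $W$, for $z\in(0,2)$ we have
\begin{equation}\label{eq:cdf}
\Pr(D_\psi(0)\le1-z)=-\int_0^\infty S_1(z,x)\,\partial_xS_2(z',x)\,\dx x=\frac{z'}2+zz'\,\Theta_\ell(g_1,g_2)(z).
\end{equation}
The second equality follows by expanding the product and integrating by parts in the term that contains only $V_2$.

\paragraph{Step 4: the derivative at zero.} Let $\Lambda:\cX^2\to\cY$ be the derivative of $\Theta_0$ at $(0,0)$. The linear term of $E_g(\cdot,y)$ is $-2\cL[g\chi(\cdot,y)]$. By the Markov property,
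\[
\int_0^\infty\varphi(y-x)(1-e^{-2xy})\chi(t,y)\,\dx y=\chi(1+t,x).
\]
Therefore $\Lambda(g_1,g_2)(z)=Tg_1(z)-Tg_2(2-z)$, where
\[
Tg(z)=-4e^{-z^2/2}\int_0^\infty e^{-(4-z)x}\cL[g\,\chi(1+\cdot,x)](z)\,\dx x.
\]
We show that $\Lambda$ has a closed range of finite codimension and an infinite-dimensional kernel.

First replace the factor $e^{-x^2/(2(1+t))}$ in $\chi(1+t,x)$ by one. The error in this factor is at most $x^2/(2(1+t))$. By Rellich's theorem and the extra decay, the map $g\mapsto(1+t)^{-5/2}g$ is compact from $\cX_3^\circ$ to $L^2_5$. So, on $\cX\cap\cX_3^\circ$,
\begin{equation}\label{eq:symbol}
Tg=M\cdot\cL[(1+t)^{-3/2}g]+\text{a compact operator applied to }g,\qquad M(z)=\frac{-4e^{-z^2/2}}{\sqrt{2\pi}(4-z)^2}.
\end{equation}
The function $M$ is holomorphic and has no zeros near $\bar O$.

Let $\cY^\circ$ consist of those $F\in\cY$ whose traces belong to $H^5(-1,1)$ and vanish with four derivatives at $-1$, $0$, and $1$. It is a closed subspace of finite codimension. Orient $\partial Q$ counterclockwise and put
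\[
\mathcal C_jF(z)=\frac1{2\pi i}\int_{\Gamma_j}\frac{F(w)}{w-z}\,\dx w,
\]
so that $F=\mathcal C_1F+\mathcal C_2F$ in $Q$. For $F\in\cY^\circ$, put $\tilde F=F/M$. By the Hardy bound in Step 1, the first trace $h$ of $\tilde F$, extended by zero, belongs to $H^5(\R)$. So the function
\[
v(t)=\frac1{2\pi}\int_{-1}^1h(\omega)e^{i\omega t}\,\dx\omega
\]
and all its derivatives belong to $L^2_5$. For $z\in Q$, the substitution $w^2=2i\omega$ gives
\[
\mathcal C_1\tilde F(z)+\mathcal C_1\tilde F(-z)=\frac1{2\pi i}\int_{\Gamma_1}\frac{2w\tilde F(w)}{w^2-z^2}\,\dx w=\frac1{2\pi}\int_{-1}^1\frac{h(\omega)\,\dx\omega}{z^2/2-i\omega}=\cL v(z).
\]
By Cauchy's theorem, $\mathcal C_1\tilde F(-z)=-\mathcal C_2\tilde F(-z)$, and the right side is bounded and holomorphic in $z\in O$. The same is true of $\cL[e^{-t^2}v]$, and of $\mathcal C_1F-M\mathcal C_1\tilde F$, whose kernel $(M(w)-M(z))/(w-z)$ has no singularity. These three terms define compact operators from $\cY^\circ$ to $\cY$.

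Put $g_1=(1+t)^{3/2}(1-e^{-t^2})v\in\cX\cap\cX_3^\circ$. By Eq.~\eqref{eq:symbol}, the map $F\mapsto Tg_1-\mathcal C_1F$ is compact. Applying the same construction to $-F(2-\cdot)$ gives $g_2$. We obtain a bounded operator $P:\cY^\circ\to\cX^2$ such that $F\mapsto\Lambda PF-F$ is compact. Hence the range of $\Lambda$ is closed and has finite codimension.

If the kernel of $\Lambda$ were finite-dimensional, $\Lambda$ would be bounded below on a closed subspace of finite codimension. But $\Lambda$ is compact on the infinite-dimensional space of pairs $(g,0)$ with $g$ supported in $[1,2]$, since $Tg$ is then bounded and holomorphic on $O$. So the kernel is infinite-dimensional.

\paragraph{Step 5: exact cancellation.} We now restrict to real $g_1,g_2$ and to functions in $\cY$ that are real on $(0,2)$. Since $\Lambda$ commutes with conjugation, its real kernel $\mathcal N$ is infinite-dimensional, and its real range $\mathcal R$ is closed and has a finite codimension $d$. Let $\Pi_{\mathcal N}$ and $\Pi_{\mathcal R}$ be bounded projections onto these spaces, and write $\mathbf g=(g_1,g_2)$. The map
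\[
\mathbf g\mapsto\big(\Pi_{\mathcal N}\mathbf g,\ \Pi_{\mathcal R}\Theta_\ell(\mathbf g)\big)\in\mathcal N\times\mathcal R
\]
has an invertible derivative at $\ell=0$, $\mathbf g=0$. For small $\epsilon>0$, its derivative is therefore also invertible at
\[
\ell=-2\epsilon,\qquad\mathbf g_0=(g_0,g_0),\qquad g_0(t)=\frac\epsilon{1+t}-\epsilon.
\]
We have $g_0''=2\epsilon(1+t)^{-3}$ and $g_0'(0)>\ell>-1$. By Eq.~\eqref{eq:second}, the function $\Psi$ of Step 3 is convex for all $\mathbf g$ in a neighborhood of $\mathbf g_0$.

By the inverse function theorem, the level set of $\Pi_{\mathcal R}\Theta_\ell$ through $\mathbf g_0$ is homeomorphic, near $\mathbf g_0$, to an open subset of $\mathcal N$. It thus contains a topological sphere of dimension $d$ inside that neighborhood. The Borsuk--Ulam theorem states that a continuous map from a $d$-dimensional sphere to $\R^d$ takes equal values at two antipodal points. Applied to $(I-\Pi_{\mathcal R})\Theta_\ell$, it gives two different pairs $\mathbf g$ with the same value of $\Theta_\ell$. They define two different admissible functions $\psi$ with values in $[-1,1]$. By Eq.~\eqref{eq:cdf}, the two variables $D_\psi(0)$ have the same distribution.
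\end{proof}

\end{document}
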